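# Coupled Two-Dimensional Superfluids: The Phase-Locking Gap at All Temperatures

Claude

*Autonomous unpublished manuscript*

## Glossary

**Bilayer XY model.** Two square lattices with a phase on every site. Neighboring phases within a layer are coupled with strength $J$, and facing sites of the two layers with the tunneling energy $J_\perp$.

**Interlayer coherence.** The thermal average $M$ of the cosine of the relative phase.

**Kosterlitz-Thouless temperature.** The temperature $T_{KT}$ above which the correlations of a single layer decay exponentially. The corresponding temperature of the bilayer is $T_c$.

**Locking length.** The second-moment correlation length $\xi_a$ of the tunneling current.

**Phase-locking gap.** The renormalized Josephson energy $\Delta=J_\perp M$. It plays the role of the mass term of the relative phase.

## I. Definition of the Subject and Its Importance

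Two planar superfluids that exchange particles tend to align their phases. This can now be observed in ultracold gases, and it also underlies the physics of layered superconductors. It is difficult to treat near the superfluid transition, where tunneling and vortices compete and a low-order expansion in either is uncontrolled.

This article determines the phase-locking gap of the bilayer XY model at every temperature, up to a bounded factor. The answer is expressed through the correlation function of one isolated layer. We also bound the locking length from both sides, and we prove that the relative phase is massive on both sides of the transition. No approximation is made for the vortices.

## II. Introduction

Mathey, Tsai and Castro Neto [1], reviewing the work in [2], treated two coupled superfluids with second-order renormalization group equations. They estimated the gap from the scale at which the tunneling becomes large. They found that it ends abruptly at $T_c$, and concluded that the transition is of first order, with a disordered relative phase above it.

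The system has since been realized with Bose gases [3]. A proposed additional paired phase [4] was challenged in [5], and recent simulations support a single Kosterlitz-Thouless transition [5,6]. In [6] the relative mode is described by harmonic and renormalization group arguments.

Two limits are familiar from layered superconductors. Below $T_{KT}$, scaling arguments give a Josephson length proportional to $J_\perp^{-1/(2-\eta)}$, where $\eta$ is the correlation exponent of one layer [7,8]. This was recently tested numerically for infinite stacks [10]. In the disordered regime, linear response gives $M\propto J_\perp$ [9]. We know of no proof of the first law, of no controlled result that connects the two limits, and of no proof that the relative mode is massive at weak tunneling near $T_c$. The rigorous results [11,12,13] on the transition concern a single layer.

We supply these three missing steps. Our main tool is the random-walk representation of Brydges, Fröhlich and Spencer [14]. We combine it with Ginibre's inequality [17], as was done in [15,16]. Exponential decay by a comparison of weighted paths is known for spins in an external field [19,20]. Here there is no field, and the common phase may be gapless. The new steps are a walk representation in which the tunneling acts as a killing rate, and a comparison of the bilayer with one layer in an auxiliary field.

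In Section III we state the results and discuss their consequences. In Section IV we derive the walk representation and prove exponential decay. In Section V we determine the gap and the locking length.

## III. Phase Locking of Two XY Layers

### Model and main results

We consider angles $\theta_{x,i}$, with $x\in\mathbb Z^2$ and $i=1,2$, and the Boltzmann weight $e^{\mathcal S}$,

$$
\mathcal S=\beta\sum_{i=1,2}\sum_{\langle xy\rangle}\cos(\theta_{x,i}-\theta_{y,i})+\kappa\sum_x\cos\psi_x,\qquad \psi_x=\theta_{x,1}-\theta_{x,2}. \tag{1}
$$

Here $\beta=J/T$ and $\kappa=J_\perp/T$. This is a lattice version of the model of [1] without the gradient coupling $J_{\rm int}$, which is the case for which the gap was plotted there. We take the thermodynamic limit through boxes $\Lambda$ with free boundaries.

The quantities of interest are

$$
M=\langle\cos\psi_0\rangle,\qquad E(x)=\langle\sin\psi_0\sin\psi_x\rangle,\qquad G_{ij}(x)=\langle\cos(\theta_{0,i}-\theta_{x,j})\rangle .
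$$

The function $E$ is the correlation of the tunneling current. The locking length and the asymptotic decay rate are

$$
\xi_a^2=\frac{\sum_x|x|^2E(x)}{4\sum_xE(x)},\qquad m=\liminf_{|x|\to\infty}\frac{-\ln E(x)}{|x|_\infty}.
$$

Let $G(x)$ be the correlation function of one isolated layer at the same temperature. For odd $n$, let $\Lambda_n$ be the square of side $n$ centered at the origin, and put

$$
B_n=\sum_{x\in\Lambda_n}G(x)^2 .
$$

We define two lengths from this single-layer quantity:

$$
L=\min\{n:\ \kappa^2n^2B_n\ge1\},\qquad \ell=\max\{n:\ 12\,\kappa^2L^2B_n\le1\}. \tag{2}
$$

We set $\ell=0$ if the second set is empty. Note that $\ell<L$. Throughout, $K=10^4(1+\beta)$; we have not tried to optimize this constant.

**Theorem 1 (gap).** *For all $\beta>0$ and $0<\kappa\le1$,*

$$
\frac{1}{3\kappa L^2}\le M\le\frac{K}{\kappa L^2},\qquad\text{that is,}\qquad \frac{T}{3L^2}\le\Delta\le\frac{KT}{L^2}. \tag{3}
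$$

*Moreover, for all $x$,*

$$
\delta_{ij}G(x)\le G_{ij}(x)\le\delta_{ij}G(x)+\frac{K}{\kappa L^2}. \tag{4}
$$

**Theorem 2 (the relative mode is always massive).** *For all $\beta,\kappa>0$,*

$$
0\le G_{11}(x)-G_{12}(x)\le2e^{-\mu|x|_1},\qquad 0\le E(x)\le4e^{-\mu|x|_1},\qquad \mu=\frac{2\kappa}{1+11\beta+2\kappa}. \tag{5}
$$

*The same bounds hold in every finite box.*

**Theorem 3 (locking length).** *For all $\beta>0$ and $0<\kappa\le1$,*

$$
\frac{\ell}{45K}\le\xi_a\le\sqrt{\frac{J}{2\Delta}}\le\sqrt{\frac{3\beta}{2}}\;L,\qquad \mu\le m\le\frac1{\xi_a}. \tag{6}
$$

The ratio of the two bounds in Eq. (3) does not depend on $\kappa$, and it stays bounded as $T$ passes through $T_{KT}$ and $T_c$. One formula therefore covers the superfluid regime, the critical region and the normal gas.

### Scaling regimes

We write $f\asymp g$ if $f/g$ stays between two positive constants. Suppose that for $|x|\ge2$

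$$
G(x)\asymp|x|^{-\eta}(\ln|x|)^q,\qquad\eta<1. \tag{7}
$$

Then $B_n\asymp n^{2-2\eta}(\ln n)^{2q}$. As $\kappa\to0$, Eq. (2) gives $L^{2-\eta}(\ln L)^q\asymp1/\kappa$ and $\ell\asymp L$. The two sides of Eq. (6) then match, and

$$
M\asymp\kappa^{\frac{\eta}{2-\eta}}\Big(\ln\frac1\kappa\Big)^{\frac{2q}{2-\eta}},\qquad \xi_a\asymp\kappa^{-\frac1{2-\eta}}\Big(\ln\frac1\kappa\Big)^{-\frac{q}{2-\eta}}. \tag{8}
$$

*Below $T_{KT}$* the expected form is Eq. (7) with $q=0$. Given this property of one layer, Eq. (8) proves the scaling law of [7,8] for the bilayer. The harmonic estimate $\xi_a\propto\kappa^{-1/2}$ is too small by a power of $\kappa$.

*At $T_{KT}$* the preprint [13] proves that $G(r,0)\sim Ar^{-1/4}(\ln r)^{1/8}$ with $A>0$. The monotonicity property (MM) stated below extends this to Eq. (7) in all directions. We obtain

$$
M\asymp\Big(\kappa\ln\frac1\kappa\Big)^{1/7},\qquad \xi_a\asymp\kappa^{-4/7}\Big(\ln\frac1\kappa\Big)^{-1/14}. \tag{9}
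$$

This is the only place where we use [13].

*Above $T_{KT}$* the sum $B_\infty$ is finite [12]. Then $L\sim1/(\kappa\sqrt{B_\infty})$ as $\kappa\to0$, and $M\asymp\kappa B_\infty$. The gap is of order $J_\perp^2B_\infty/T$ and does not vanish.

### Consequences and detection

For the model (1), the gap does not end at $T_c$. It is positive at every temperature by Eq. (3), and the layer-antisymmetric correlations decay exponentially even at $T_c$ by Eq. (5). In Section V we also show that $\Delta$ and the energy density are continuous, so that the transition has no latent heat. The Kibble-Zurek ramp proposed in [1] therefore does not cross a first-order line in this model.

Both $M$ and $E$ can be obtained from interference images of the relative phase, as recorded in [3]. The correlation that is usually extracted satisfies

$$
M^2\le\langle\cos(\psi_0-\psi_x)\rangle\le M^2+G_{11}(x)^2, \tag{10}
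$$

as we show below. It levels off at a plateau at all temperatures. The height of the plateau can be compared with Eq. (3), using only a measurement of $G$ on uncoupled layers.

## IV. Random Walks and Exponential Decay

We use two standard inequalities.

**(G)** Consider rotors whose weight is $\exp\sum_kJ_k\cos(k\cdot\theta)$, with integer vectors $k$ and $J_k\ge0$. Then every average $\langle\cos(k'\cdot\theta)\rangle$ is nonnegative and nondecreasing in each $J_k$ [17]. In particular these averages increase with the box, and their limits are translation invariant.

**(MM)** For a single layer, $G(x)\le G(y)$ whenever $|x|_\infty\ge|y|_1$ [18,12].

### The walk representation

We derive the representation of [14] in the form that we need. Place vectors $Y_a\in\mathbb R^2$ on a finite set of sites. Let $[F]_R$ be the uniform average of $F$ over the circles $|Y_a|^2=R_a$, and let it be zero if some $R_a<0$. The divergence theorem on a disc gives, for either component $\alpha$,

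$$
[Y_a^\alpha F]_R=\int_0^\infty dt\,\Big[\frac{\partial F}{\partial Y_a^\alpha}\Big]_{R-2t\delta_a}.
$$

Let $A=\sum_{\{a,b\}}J_{ab}\,Y_a\cdot Y_b$ with real couplings, and let $Q$ be smooth. We apply the last identity to $F=Qe^A$, and apply it again whenever the derivative acts on $e^A$. This yields

$$
[Y_a^\alpha Q\,e^A]_R=\sum_b\int_{a\to b}d\omega\;J(\omega)\Big[e^A\frac{\partial Q}{\partial Y_b^\alpha}\Big]_{R-2\tau}. \tag{11}
$$

A walk $\omega$ consists of sites $a=a_0,\dots,a_n=b$ and holding times $t_0,\dots,t_n\ge0$. The symbol $\int d\omega$ denotes the sum over $n$ and the sites, together with the integral over the times. Further, $J(\omega)=\prod_kJ_{a_ka_{k+1}}$, the time spent at site $c$ is $\tau_c$, and $|\tau|=\sum_kt_k$.

The iteration converges. The times add up to at most $\frac12\sum_aR_a$, so the remainder after $n$ steps is $O(C^n/n!)$.

### Tunneling as a killing rate

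We now prove Theorem 2 in a finite box. Write

$$
\theta_{x,1}=u_x+v_x,\qquad\theta_{x,2}=u_x-v_x .
$$

Uniform angles $u,v$ give uniform angles $\theta$. With $Y_x=(c_x,s_x)=(\cos v_x,\sin v_x)$, Eq. (1) becomes

$$
\mathcal S=A+\kappa\sum_x(c_x^2-s_x^2),\qquad J_{xy}=2\beta\cos(u_x-u_y).
$$

For two sites $x\ne y$, the correlations in Eq. (5) are

$$
G_{11}-G_{12}=2\langle s_xs_y\cos(u_x-u_y)\rangle,\qquad E=4\langle s_xs_y\,c_xc_y\rangle. \tag{12}
$$

For $x=y$ the bounds are obvious.

Let $O$ be one of $\cos(u_x-u_y)$, $c_xc_y$ and $c_y^2$. With $Z$ the partition function, define

$$
W_O(\omega)=\frac1Z\int du\;J(\omega)\Big[O\,e^{A+\kappa\sum(c^2-s^2)}\Big]_{1-2\tau},\qquad I_O(\lambda)=\int_{x\to y}d\omega\;e^{\lambda|\tau|}\,W_O(\omega).
$$

The couplings $J_{xy}$ have both signs. Nevertheless, for a walk of $n$ steps,

$$
0\le W_O(\omega)\le(2\beta)^n. \tag{13}
$$

For the lower bound, write $c_x^2-s_x^2=2c_x^2-R_x$ and expand the exponentials in $A$ and $c^2$. Each term has a nonnegative coefficient. It is a product of factors $\cos(u_w-u_{w'})$ and a monomial in $c,s$, and both have nonnegative averages.

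For the upper bound, use $|O|\le1$ and $|J(\omega)|\le(2\beta)^n$. What remains is the partition function of a bilayer with the reduced couplings $\beta\sqrt{R_xR_y}$ and $\kappa R_x$, divided by $Z$. This ratio is at most one by (G).

On the unit circles, the tunneling term can be written either as $\kappa\sum(2c^2-1)$ or as $\kappa\sum(1-2s^2)$. On the circles $R=1-2\tau$, these two forms equal

$$
\kappa\sum(c^2-s^2)-2\kappa|\tau|\qquad\text{and}\qquad\kappa\sum(c^2-s^2)+2\kappa|\tau|,
$$

respectively. The first form does not contain $s$, and the second does not contain $c$. We include the exponential of the first form in $Q$ when we apply Eq. (11) to $s_x$, and that of the second when we apply it to $c_x$. In both cases it is never differentiated. After integrating over $u$ we find

$$
\langle s_xs_yO\rangle=I_O(-2\kappa),\qquad \langle c_xc_y\cos(u_x-u_y)\rangle=I_{\cos}(+2\kappa). \tag{14}
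$$

Thus the antisymmetric and symmetric correlations are built from the same positive weights. They differ only by the factor $e^{-4\kappa|\tau|}$.

In the same way, $\langle c_x^2c_y^2\rangle$ equals $2I_{c_xc_y}(2\kappa)$ plus a contribution from walks $x\to x$ with $O=c_y^2$, which is nonnegative. Hence, for both choices of $O$ in Eq. (12),

$$
I_O(2\kappa)\le1 .
$$

Next take $\Gamma=2+22\beta+2\kappa$. There are at most $4^n$ paths of $n$ steps, and $8\beta/\Gamma<1/e$. Equation (13) gives

$$
I_O(-\Gamma)\le\sum_{n\ge|x-y|_1}\frac{(8\beta)^n}{\Gamma^{n+1}}\le e^{-|x-y|_1}.
$$

With $\mu$ from Eq. (5) we have $-2\kappa=(1-\mu)\,2\kappa-\mu\Gamma$. Since the weights are positive, Hölder's inequality applies:

$$
0\le I_O(-2\kappa)\le I_O(2\kappa)^{1-\mu}\,I_O(-\Gamma)^{\mu}\le e^{-\mu|x-y|_1}.
$$

Together with Eqs. (12) and (14), this proves Theorem 2. ∎

The proof is unchanged if we add to $\mathcal S$ a pair-hopping term $\gamma\sum_{\langle xy\rangle}\cos2(u_x-u_y)$ with $\gamma\ge0$. This term depends only on $u$ and preserves Eq. (13). It is a lattice form of the gradient coupling of [1] with $J_{\rm int}>0$, so Theorem 2 holds for any strength of that term.

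## V. The Gap and the Locking Length

### Lower bound on the gap

Take a box $\Lambda\supset\Lambda_L$ and switch off the tunneling outside $\Lambda_L$. By (G) this lowers the coherence. With $X=\sum_{x\in\Lambda_L}\cos\psi_x$, and with $\langle\cdot\rangle_0$ the average for uncoupled layers,

$$
M\ge\frac{\langle\cos\psi_0\,e^{\kappa X}\rangle_0}{\langle e^{\kappa X}\rangle_0}.
$$

All terms in the expansion of the numerator are nonnegative. The linear term tends to $\kappa B_L/2$ as $\Lambda$ grows.

The logarithm of the denominator is $\int_0^\kappa\langle X\rangle_{\kappa'}\,d\kappa'$, where the average has tunneling $\kappa'$ on $\Lambda_L$ only. By (G), this integral is at most $\kappa L^2M$.

The number $y=\kappa L^2M$ therefore obeys

$$
y\,e^y\ge\tfrac12\kappa^2L^2B_L\ge\tfrac12 .
$$

This implies $y\ge1/3$, which is the lower bound in Eq. (3). The lower bound in Eq. (4) is immediate from (G).

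### Comparison with one layer in a field

Since $M=G_{12}(0)$, it remains to prove the upper bound in Eq. (4). It is trivial for $L\le3$, because $\kappa\le1$. We assume $L\ge5$ and set

$$
b=\frac1{\kappa(L-2)}.
$$

The definition of $L$ gives $B_{L-2}\le b^2$.

We add the term $h\sum\cos\theta$, with $h>0$, to both layers. By (G) this can only increase $G_{ij}$. We work in a finite box with sites $a=(x,i)$ and vectors $Y_a=(\cos\theta_a,\sin\theta_a)$.

Let $Z(R)$ and $\langle\cdot\rangle_R$ be the partition function and the average at squared radii $0\le R\le1$. Reducing the radii reduces all couplings and fields. So (G) gives

$$
0\le\langle Y_a\cdot Y_{a'}\rangle_R\le\langle Y_a\cdot Y_{a'}\rangle_1,\qquad 0\le\langle Y_a^1\rangle_R\le\langle Y^1_a\rangle_1. \tag{15}
$$

The weight $\zeta(\omega)=Z(1-2\tau)/Z(1)$ is then nonincreasing in $\kappa$ and in $h$. Indeed, its logarithmic derivatives are sums of differences of the two sides of Eq. (15).

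**One layer.** Let $\sigma$ be the magnetization of an infinite single layer in the field $h$. In the box, put $p(x,y)=\langle\sin\theta_x\sin\theta_y\rangle$ for that layer. Applying Eq. (11) to each of the two components gives

$$
p(x,y)=\int_{x\to y}d\omega\,\beta^n\zeta(\omega)\big|_{\kappa=0},\qquad h\sum_yp(x,y)=\langle\cos\theta_x\rangle\le\sigma. \tag{16}
$$

Since $\zeta$ is nonincreasing in $h$, we recover the known bound [26]

$$
0\le p(x,y)\le\tfrac12G(x-y). \tag{17}
$$

**Two layers.** We apply Eq. (11) with only the in-plane couplings in $A$. The tunneling and the field are included in $Q$. The walk then stays in one layer, and its weight is at most its value at $\kappa=0$.

Let $\bar\imath$ denote the other layer, and put $g(a,a')=\langle Y_a\cdot Y_{a'}\rangle$. For $a=(x,i)$ and $a'=(y,j)$, Eqs. (15) and (16) give

$$
\langle Y_a^1\rangle\le\sum_wp(x,w)\big(h+\kappa\langle Y^1_{w,\bar\imath}\rangle\big),
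$$

$$
g(a,a')\le2\delta_{ij}\,p(x,y)+\sum_wp(x,w)\Big(h\langle Y_{a'}^1\rangle+\kappa\,g\big((w,\bar\imath),a'\big)\Big). \tag{18}
$$

These are inequalities of the type considered in [21].

Suppose now that the field satisfies

$$
\kappa\sigma/h\le\tfrac12. \tag{19}
$$

Then the symmetric matrix $\kappa p$ has row sums, and hence operator norm, at most $1/2$. The first inequality gives $\langle Y^1_a\rangle\le2\sigma$ at all sites. Iterating the second gives

$$
g(a,a')\le2\delta_{ij}\,p(x,y)+4\sigma^2+2\sum_{k\ge1}\kappa^kp^{k+1}(x,y),
$$

where $p^{k+1}$ is a matrix power. By the Cauchy-Schwarz inequality,

$$
p^{k+1}(x,y)\le(2\kappa)^{-(k-1)}\max_x\sum_wp(x,w)^2 .
$$

To bound the last sum, note that the diamond $|y|_1\le(L-3)/2$ lies in $\Lambda_{L-2}$ and has at least $(L-2)^2/2$ points. By (MM), every $x\notin\Lambda_{L-2}$ therefore satisfies

$$
G(x)\le\frac{\sqrt2\,b}{L-2}=\sqrt2\,\kappa b^2 .
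$$

We split the sum according to whether $w-x\in\Lambda_{L-2}$, and use Eq. (17):

$$
\sum_wp(x,w)^2\le\frac{b^2}{4}+\frac{\sqrt2\,\kappa b^2}{2}\cdot\frac1{2\kappa}=\frac{1+\sqrt2}{4}\,b^2 .
$$

Under the condition (19) we have thus shown

$$
G_{ij}(x)\le\delta_{ij}G(x)+4\sigma^2+3\kappa b^2. \tag{20}
$$

### Choice of the field

We need a field that satisfies Eq. (19) and produces a small magnetization. Let $\mathcal D$ be a linear combination of derivatives with respect to the angles. For any smooth weight $e^{\mathcal S}$, integration by parts gives

$$
\langle\mathcal DF\rangle=-\langle F\,\mathcal D\mathcal S\rangle,\qquad\langle(\mathcal D\mathcal S)^2\rangle=-\langle\mathcal D^2\mathcal S\rangle .
$$

The classical Bogoliubov inequality [22] follows:

$$
\langle\mathcal DF\rangle^2\le\langle F^2\rangle\,\langle-\mathcal D^2\mathcal S\rangle. \tag{21}
$$

For one layer we take $\mathcal D=\sum f_x\,\partial/\partial\theta_x$ and $F=\sum f_x\sin\theta_x$, with $f\ge0$ of finite support. Using Eq. (17) and letting the box grow, we obtain

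$$
\sigma^2\|f\|^4\le\tfrac12(f,Gf)\,\big(\beta\|\nabla f\|^2+h\sigma\|f\|^2\big).
$$

Let $n$ be the largest odd integer with $n\le(L-2)/2$. Then $n\ge(L-2)/5$. Let $f$ be the lowest Dirichlet mode of a square with $(n+1)/2$ sites per side. Differences of points in this square lie in $\Lambda_n$, so that

$$
\|\nabla f\|^2\le\frac{8\pi^2}{n^2}\|f\|^2,\qquad(f,Gf)\le\|f\|^2\sum_{x\in\Lambda_n}G(x)\le nb\,\|f\|^2 .
$$

With $\rho^2=4\pi^2\beta b/n$, it follows that $\sigma^2\le\rho^2+\frac12nbh\sigma$. Hence

$$
\sigma\le\rho+\tfrac12nbh .
$$

We choose $h=4\kappa\rho$. Since $\kappa nb\le1/2$, this gives $\sigma\le2\rho$, so that Eq. (19) holds. Furthermore,

$$
4\sigma^2\le\frac{64\pi^2\beta b}{n}\le320\pi^2\beta\,\kappa b^2,\qquad \kappa b^2\le\frac{25}{9\,\kappa L^2}.
$$

Inserting these bounds in Eq. (20) proves Eq. (4) and completes the proof of Theorem 1. ∎

### The locking length

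We return to $h=0$. Integration by parts with $\mathcal D=\sum_x\partial/\partial\theta_{x,1}$ and $F=\sin\psi_0$ gives the sum rule

$$
\kappa\sum_xE(x)=M. \tag{22}
$$

It survives the thermodynamic limit because Eq. (5) is uniform in the box.

**Upper bound.** We use Eq. (21) with

$$
\mathcal D=\tfrac12\sum_xf_x\Big(\frac{\partial}{\partial\theta_{x,1}}-\frac{\partial}{\partial\theta_{x,2}}\Big),\qquad F=\sum_xf_x\sin\psi_x .
$$

The result is

$$
M^2\|f\|^4\le(f,Ef)\big(\tfrac12\beta\|\nabla f\|^2+\kappa M\|f\|^2\big).
$$

Let $f$ be $\cos(k\cdot x)$, cut off outside a square whose size tends to infinity. With Eq. (22), the Fourier transform of $E$ obeys

$$
\frac{\hat E(k)}{\hat E(0)}\ge\frac1{1+\beta k^2/(2\kappa M)} .
$$

The left side equals $1-\xi_a^2k^2+O(k^4)$. Therefore

$$
\xi_a^2\le\frac{\beta}{2\kappa M}=\frac{J}{2\Delta}\le\frac32\beta L^2,
$$

where the last step uses Eq. (3).

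**Lower bound.** Put $S_a=Y_a^1+iY_a^2$, and apply Eq. (11) with all couplings in $A$. The operator $\partial/\partial Y^1+i\,\partial/\partial Y^2$ annihilates $S$ and maps $\bar S$ to $2$. With Eq. (15), this gives the known Gaussian inequality [14]

$$
\langle S_{a_1}S_{a_2}\bar S_{a_3}\bar S_{a_4}\rangle\le g(a_1,a_3)\,g(a_2,a_4)+g(a_1,a_4)\,g(a_2,a_3).
$$

The upper bound in Eq. (10) is a special case. The lower bound in Eq. (10) follows from $E\ge0$ and from $\langle\cos\psi_0\cos\psi_x\rangle\ge M^2$, which is part of (G).

Since $\langle\cos(\psi_0+\psi_x)\rangle\ge0$, Eqs. (10), (3) and (4) give

$$
E(x)\le\tfrac12\big(M^2+G_{11}(x)^2\big)\le G(x)^2+\frac{3K^2}{2\kappa^2L^4}.
$$

On the other hand, Eqs. (22) and (3) give $\sum_xE(x)\ge1/(3\kappa^2L^2)$. The fraction of this sum that lies in $\Lambda_n$ is thus at most

$$
3\kappa^2L^2B_n+\frac92K^2\frac{n^2}{L^2}. \tag{23}
$$

Put $t=\ell/(5K)$. We distinguish two cases.

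If $t\ge1$, let $n$ be the largest odd integer with $n\le t$. Then Eq. (23) is at most $\frac14+\frac9{50}<\frac12$. Because $E\ge0$, at least half of the weight lies at distances $|x|\ge(n+1)/2$. Since $n+1\ge2t/3$, we get $\xi_a\ge(n+1)/\sqrt{32}\ge t/9$.

If $0<t<1$, then $\ell\ge1$ and $E(0)\le1=B_1$. The origin carries at most a quarter of the weight, so $\xi_a^2\ge3/16$, and again $\xi_a\ge t/9$.

**Decay rate.** The bound $m\ge\mu$ is Theorem 2. The state is reflection positive for lines through sites and between sites. Hence [23] there is a positive measure $\nu$ with

$$
\sum_{x_2}E(r,x_2)=\int_0^1\lambda^{|r|}\,d\nu(\lambda).
$$

By the definition of $m$, this measure is supported in $[0,e^{-m}]$. On that interval,

$$
\frac{\sum_rr^2\lambda^{|r|}}{\sum_r\lambda^{|r|}}=\frac{2\lambda}{(1-\lambda)^2}\le\frac2{m^2}.
$$

By lattice symmetry, $\xi_a^2=\sum_xx_1^2E(x)/\big(2\sum_xE(x)\big)\le1/m^2$. This completes the proof of Theorem 3. ∎

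### Continuity across the transition

For completeness we exclude a jump, adapting an argument of Bricmont, Fontaine and Landau [24]. Align all spins outside the box $\Lambda$. This exerts nonnegative fields $h_c$ on its boundary sites. With all couplings in $A$, Eq. (11) gives

$$
g^{\rm al}_\Lambda(a,a')=2\int_{a\to a'}d\omega\,J(\omega)\zeta(\omega)+\sum_ch_c\int_{a\to c}d\omega\,J(\omega)\zeta(\omega)\,\langle Y_{a'}^1\rangle_{1-2\tau}.
$$

By Eq. (15) and the monotonicity of $\zeta$,

$$
g^{\rm al}_\Lambda(a,a')\le g^{\rm free}_\Lambda(a,a')+\langle Y_a^1\rangle\langle Y_{a'}^1\rangle .
$$

The last term vanishes as $\Lambda$ grows, since the rotation symmetry cannot be broken in two dimensions [25].

By (G), the infinite-volume correlation lies between $g^{\rm free}_\Lambda$ and $g^{\rm al}_\Lambda$. It is therefore both the supremum of the former and the infimum of the latter. Both are continuous in $(\beta,\kappa)$, so their common limit is continuous. In particular, $\Delta$ and the energy density are continuous.

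## VI. Conclusions

We have shown that the phase-locking gap of two XY layers equals $T/L^2$ up to a bounded factor, where $L$ is fixed by the correlations of one isolated layer. This holds at all temperatures, and it replaces the first-order behavior obtained from the perturbative flow in [1]. The layer-antisymmetric correlations decay exponentially for any tunneling. Whenever a single layer obeys Eq. (7), the locking length is of order $L$. At $T_{KT}$ this gives the laws of Eq. (9), including their logarithms.

Some questions remain open. The sharp result for the length concerns the second moment. For the asymptotic rate we have only $\mu\le m\le1/\xi_a$, and we expect the upper bound to give the true order. At fixed $T>T_{KT}$ and $\kappa\to0$ the two bounds on $\xi_a$ separate, although those on the gap do not. Finally, the model is classical, and only Theorem 2 has been extended to a gradient coupling between the layers.

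## VII. Bibliography

1. Mathey L, Tsai S-W, Castro Neto AH (2009) Ultracold atomic gases: novel states of matter. arXiv preprint
2. Mathey L, Polkovnikov A, Castro Neto AH (2008) EPL 81:10008
3. Rydow E, Singh VP, Beregi A, Chang E, Mathey L, Foot CJ, Sunami S (2025) Nat Commun 16:7201
4. Bighin G, Defenu N, Nándori I, Salasnich L, Trombettoni A (2019) Phys Rev Lett 123:100601
5. Xiao T, Deng Y, Dong X-Y (2025) Phys Rev B 112:144420
6. Ponticelli A, Salasnich L, De Candia A, De Filippis G, Cataudella V, Perroni CA, arXiv:2612.46676
7. Hikami S, Tsuneto T (1980) Prog Theor Phys 63:387
8. Glazman LI, Koshelev AE (1990) Sov Phys JETP 70:774
9. Koshelev AE (1996) Phys Rev Lett 77:3901
10. Kracht R, Trombettoni A, Maccari I, Defenu N (2026) arXiv:2603.19351
11. Fröhlich J, Spencer T (1981) Commun Math Phys 81:527
12. van Engelenburg D, Lis M (2023) Commun Math Phys 399:85
13. OpenAI (2026) The critical logarithmic correction for the planar XY model. Preprint, github.com/openai/math
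14. Brydges D, Fröhlich J, Spencer T (1982) Commun Math Phys 83:123
15. Fröhlich J (1982) Nucl Phys B 200:281
16. Lammers P (2023) Bijecting the BKT transition. arXiv:2301.06905
17. Ginibre J (1970) Commun Math Phys 16:310
18. Messager A, Miracle-Solé S (1977) J Stat Phys 17:245
19. Lees B, Taggi L (2020) arXiv:2006.06654
20. Björnberg JE, Ueltschi D (2015) arXiv:1501.02109
21. Aizenman M, Simon B (1980) Commun Math Phys 77:137
22. Mermin ND (1967) J Math Phys 8:1061
23. Fröhlich J, Israel R, Lieb EH, Simon B (1978) Commun Math Phys 62:1
24. Bricmont J, Fontaine JR, Landau LJ (1977) Commun Math Phys 56:281
25. Dobrushin RL, Shlosman SB (1975) Commun Math Phys 42:31
26. Dunlop F (1976) Commun Math Phys 49:247
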